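# A short proof that finitely generated annihilator nilpotent skew braces are Noetherian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jespers, Van Antwerpen and Vendramin proved that a finitely generated annihilator nilpotent skew brace satisfies the ascending chain condition on sub skew braces, and that both of its groups are finitely generated. We give a one-page proof from the definitions, by exhibiting one finite list of elements that generates both groups. The argument also shows that the nilpotency class can be tested on any generating set.

## 1. The theorem and its known proofs

A *skew brace* [5] is a set $B$ with two group operations $+$ and $\circ$, neither assumed commutative, such that
$$a\circ(b+c)=a\circ b-a+a\circ c .$$
This axiom says that each bijection $\lambda_a\colon b\mapsto -a+a\circ b$ is an automorphism of $(B,+)$. In particular, the two groups have the same identity $0$. A *sub skew brace* is a subset that is a subgroup of both groups. An *ideal* is a normal subgroup of both groups that is invariant under every $\lambda_a$.

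Put $a*b=\lambda_a(b)-b$ and $[a,b]=a+b-a-b$. Rearranged, these definitions read
$$a\circ b=a+\lambda_a(b),\qquad \lambda_a(b)=a*b+b,\qquad a+b-a=[a,b]+b. \tag{1}$$

The *annihilator* $\operatorname{Ann}(B)$ is the set of $z\in B$ such that $z*b=b*z=[z,b]=0$ for all $b\in B$. Following [3, 6], $B$ is *annihilator nilpotent* (or *centrally nilpotent*) of class at most $c$ if there are ideals
$$B=I_0\supseteq I_1\supseteq\dots\supseteq I_c=0$$
with $I_j/I_{j+1}\subseteq\operatorname{Ann}(B/I_{j+1})$. Setting $I_j=0$ for $j>c$, this condition says:
$$\text{if } a\in I_j \text{ or } b\in I_j,\quad\text{then}\quad a*b,\ [a,b]\in I_{j+1}. \tag{2}$$

The following is the main structure theorem of [6], where it is Theorem 3.3 together with Corollary 3.4. The results of that paper on the Hopf property, the torsion ideal and residual finiteness all rest on it.

**Theorem 1** (Jespers–Van Antwerpen–Vendramin). *For an annihilator nilpotent skew brace $B$, the following are equivalent:*

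- *(a) $B$ is finitely generated as a skew brace;*
- *(b) $(B,+)$ is finitely generated;*
- *(c) $(B,\circ)$ is finitely generated;*
- *(d) $B$ satisfies the ascending chain condition on sub skew braces.*

### Previous proofs

I know of two proofs.

The original proof [6] starts from the lower central series of Bonatto and Jedlička [3]. It introduces a second filtration $\Gamma_{[n]}(B)$, proves that its terms are ideals (Lemma 2.17), and proves that it reaches zero (Theorem 2.18). It then establishes six linearity identities relative to this filtration (Lemma 3.2), one of which needs its own induction. A final induction combines these with a lemma that passes from the chain condition to finite generation of the two groups (Lemma 3.1).

Trombetti [9, Theorems 3.5 and 3.7] gave a second proof, which also covers annihilator hypercentral skew braces and yields finite presentability. It uses free skew braces, the finite presentability of finitely generated nilpotent groups, and an extension theorem for presentations of skew braces. That theorem [9, Theorem 3.2] is proved by analysing nine families of relators.

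Trombetti's result is used in [2] to show that these skew braces are supersoluble. Detailed descriptions in small class, when the additive group is abelian, appear in [4, 7].

### What is new

Section 2 proves Theorem 1 in full and quotes no theorem about skew braces or nilpotent groups. It needs no lower central series, no presentations, and no expansion formula for $(a+b)*c$ or $(a\circ b)*c$. It uses only (1), (2) and the most basic group theory, such as the fact that subgroups of cyclic groups are cyclic.

The obstacle in Theorem 1 is that $a*b$ behaves badly under addition in its first argument. We avoid it by using $\lambda_a$ only for $a$ in a fixed finite list. The key observation (Step 3) is that, on suitable cosets, multiplying by an element of this list is the same as adding it.

The proof gives explicit generators and a bound on their number. It also gives a criterion for nilpotency in terms of generators (Theorem 2), which I have not seen elsewhere. The hypercentral form of Theorem 1 then follows in a few lines. Finite presentability is not reproved here.

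Two ideas are borrowed from the classical work of Baer and Hirsch on groups (see [8, Chapter 5]): taking iterated commutators of generators, and deducing the chain condition from a series with cyclic factors. The counting in Step 1 is also implicit in [6, Theorem 2.18].

## 2. Proof of Theorem 1

Clearly (b) and (c) each imply (a). So does (d), because otherwise adjoining elements one at a time would give an infinite strictly ascending chain. Assume now that $B$ is generated as a skew brace by a finite set $X$. We prove (b), (c) and (d).

Define *words in $X$* as follows. The elements of $X$ are the words of *depth* $0$. If $u$ and $v$ are words, then the formal expressions $u*v$ and $[u,v]$ are words of depth $1+\max(\operatorname{depth}u,\operatorname{depth}v)$. Each word has a value in $B$.

**Step 1: a finite list.** By (2), a word of depth $d$ has its value in $I_d$, so words of depth at least $c$ have value $0$. There are finitely many words of depth less than $c$. Hence words take only finitely many nonzero values $y_1,\dots,y_m$. Number them so that those in $I_{c-1}$ come first, then the remaining ones in $I_{c-2}$, and so on. Let
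$$H_k=\langle y_1,\dots,y_k\rangle_+,\qquad G_k=\langle y_1,\dots,y_k\rangle_\circ$$
be the subgroups generated in $(B,+)$ and in $(B,\circ)$, with $H_0=G_0=0$.

The elements $y_i*y_k$ and $[y_i,y_k]$ are values of words, and by (2) they lie further down the chain $(I_j)$ than $y_k$ does. So each is $0$ or precedes $y_k$ in the list. Thus
$$y_i*y_k,\ [y_i,y_k]\in H_{k-1}\qquad(1\le i,k\le m). \tag{3}$$

**Step 2: invariance.** Let $\alpha$ be one of the additive automorphisms $\lambda_{y_i}$ or $b\mapsto y_i+b-y_i$. By (1) and (3), we have $\alpha(y_k)\in H_{k-1}+y_k$. Hence $\alpha(H_{k-1})=H_{k-1}$ implies
$$\alpha(H_k)=\langle H_{k-1},\alpha(y_k)\rangle_+=H_k .$$
So $\alpha(H_k)=H_k$ for all $k$. In particular, $H_{k-1}$ is normal in $(H_k,+)$, and the quotient is cyclic, generated by the coset of $y_k$.

**Step 3: $G_k=H_k$.** For $i\le k$, Step 2 gives
$$y_i\circ H_k=y_i+\lambda_{y_i}(H_k)=H_k .$$
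Hence $g\circ H_k=H_k$ for every $g\in G_k$. Since $0\in H_k$, we get $G_k\subseteq H_k$.

For the reverse inclusion, write $y=y_k$ and $H=H_{k-1}$, and assume by induction that $H=G_{k-1}$. By Step 2, $\lambda_y$ induces an automorphism of $H_k/H$ that fixes the generator $y+H$. It therefore maps each coset $ny+H$ onto itself, so
$$y\circ(ny+H)=y+\lambda_y(ny+H)=(n+1)y+H\qquad(n\in\mathbb Z).$$
Starting from $n=0$ and moving in both directions, we obtain
$$ny+H=y^n\circ H\subseteq G_k\qquad(n\in\mathbb Z),$$
where $y^n$ is the power in $(B,\circ)$. These cosets cover $H_k$, so $H_k=G_k$.

**Step 4: conclusion.** The set $H_m=G_m$ is a subgroup of both groups and contains $X$, so it equals $B$. This proves (b) and (c).

Let $A$ be any subgroup of $(B,+)$. Each quotient $(A\cap H_k)/(A\cap H_{k-1})$ embeds in $H_k/H_{k-1}$, so it is cyclic. Hence $A$ is generated by at most $m$ elements. In particular, the union of an ascending chain of sub skew braces is a finitely generated additive group, so the chain stops. This proves (d). $\square$

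## 3. What else the argument gives

Nothing in this section is needed for Theorem 1.

### An explicit bound

Let $|X|=r\ge1$, and let $N_d$ be the number of words of depth less than $d$. Then $N_1=r$ and $N_{d+1}=r+2N_d^2\le 3N_d^2$. For $c\ge 1$ this gives
$$m\le N_c\le \tfrac13(3r)^{2^{c-1}}.$$
By Step 4, every additive subgroup of an $r$-generator skew brace of class at most $c$ is generated by at most this many elements. The same bound therefore holds for every sub skew brace.

### Nilpotency can be tested on generators

It is known that having class at most $c$ can be tested on finitely generated sub skew braces [1, Section 4]. Since Steps 2 and 3 use only (3), a test on the generators themselves is enough.

Here we use two standard elementary facts. The map $a\mapsto\lambda_a$ is an action of $(B,\circ)$ [5]. The annihilator is an ideal, and so is each of its additive subgroups [3, Section 2].

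**Theorem 2.** *Let $B$ be any skew brace, generated by a set $X$, and let $c\ge1$. Then $B$ is annihilator nilpotent of class at most $c$ if and only if every word of depth $c$ in $X$ has value $0$. In that case the values of the words of depth less than $c$ generate both $(B,+)$ and $(B,\circ)$.*

*Proof.* Necessity follows from (2). Conversely, suppose that all words of depth $c$ have value $0$. A deeper word has a subword of depth $c$, and both operations vanish when either argument is $0$. So deeper words have value $0$ too.

Let $Y_j$ be the set of nonzero values of words of depth at least $j$. Then $Y_0\supseteq\dots\supseteq Y_c=\varnothing$, and for $a,b\in Y_0$:
$$\text{if } a\in Y_j \text{ or } b\in Y_j,\quad\text{then}\quad a*b,\ [a,b]\in Y_{j+1}\cup\{0\}. \tag{4}$$

If $X$ is finite, then so is $Y_0$. List the elements of $Y_{c-1}$ first, then the remaining elements of $Y_{c-2}$, and so on. By (4), condition (3) holds, so Steps 2 and 3 give $\langle Y_0\rangle_+=\langle Y_0\rangle_\circ$. For infinite $X$, the same equality follows by taking the union over finite subsets of $X$. This common subgroup is a sub skew brace containing $X$. Thus $Y_0$ generates both groups of $B$.

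Put $J_j=\langle Y_j\rangle_+$, so that $J_0=B$ and $J_c=0$. We show by downward induction that $J_j$ is an ideal with $J_j/J_{j+1}\subseteq\operatorname{Ann}(B/J_{j+1})$. Suppose that $J_{j+1}$ is an ideal. Let $Q=B/J_{j+1}$, and let $z\in Q$ be the image of an element of $Y_j$. Consider the sets
$$\{b\in Q: z*b=0\},\qquad \{b\in Q:[z,b]=0\},\qquad \{b\in Q: b*z=0\}.$$
The first two are fixed-point sets of additive automorphisms, so they are subgroups of $(Q,+)$. The third is the stabiliser of $z$ under $\lambda$, so it is a subgroup of $(Q,\circ)$. By (4), each contains the image of $Y_0$, and hence equals $Q$.

Thus $z\in\operatorname{Ann}(Q)$. It follows that $J_j/J_{j+1}$ is an additive subgroup of $\operatorname{Ann}(Q)$, and so $J_j$ is an ideal. This completes the induction. $\square$

### The hypercentral case

Define ideals $Z_\beta$ of $B$, indexed by ordinals, by $Z_0=0$ and $Z_{\beta+1}/Z_\beta=\operatorname{Ann}(B/Z_\beta)$, taking unions at limit ordinals. The skew brace $B$ is *annihilator hypercentral* if $Z_\beta=B$ for some $\beta$.

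**Corollary 3** (Trombetti [9, Corollary 3.6]). *A finitely generated annihilator hypercentral skew brace is annihilator nilpotent. Consequently, Theorem 1 holds for annihilator hypercentral skew braces.*

*Proof.* Fix a finite generating set. Let $\beta_d$ be the least ordinal such that $Z_{\beta_d}$ contains the values of all words of depth $d$. There are finitely many such words, so $\beta_d$ is zero or a successor.

Every word of depth $d+1$ has an argument of depth $d$. Hence $\beta_{d+1}<\beta_d$ if $\beta_d>0$, and $\beta_{d+1}=0$ if $\beta_d=0$. There is no infinite decreasing sequence of ordinals, so $\beta_c=0$ for some $c\ge1$. Now apply Theorem 2. $\square$
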